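\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\LP}{\Lambda^*\Phi}
\newcommand{\LN}{\Lambda^*N}
\newcommand{\sd}{\mathsf d}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Sh-Lie algebras of arbitrary gauge transformations]
{Sh-Lie algebras of arbitrary gauge transformations and the failure of finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fulp, Lada and Stasheff showed that field dependent gauge transformations which close off shell define an sh-Lie algebra, provided that no field dependent parameter acts trivially. We determine what remains true without these hypotheses. Every gauge algebra, however open, reducible or irregular, extends to an sh-Lie algebra which is canonical up to homotopy and is local when the data are. Finiteness is lost. In every space-time dimension $d\ge1$ we exhibit first order polynomial transformations of five fields, closing off shell, which come from no local sh-Lie algebra with finitely many fields in each degree, and from none whose brackets have finite differential order.
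\end{abstract}

\maketitle

\section{Introduction}

A gauge theory comes with a space $\Phi$ of fields, a space $\Xi$ of parameters and, for each $\xi\in\Xi$, a transformation $\delta(\xi)$ given by a power series in the fields. In their study of higher spins, Berends, Burgers and van Dam \cite{BBvD} required only that
$$[\delta(\xi),\delta(\eta)]=\hat\delta\, C(\xi,\eta),$$
where the parameter $C(\xi,\eta)$ may depend on the fields and $\hat\delta$ is the extension of $\delta$ to such parameters. Fulp, Lada and Stasheff call this the BBvD hypothesis. They prove \cite[Theorem 2]{FLS} that, if $\hat\delta$ is also injective, then $\Xi\oplus\Phi$ is an sh-Lie ($L_\infty$) algebra. For algebras which close only on shell, they obtain the sh-Lie relations on shell, under a further Jacobi assumption.

Their brackets are the Taylor coefficients of $\delta$ and $C$. In a local field theory they are therefore differential operators on finitely many functions. But injectivity of $\hat\delta$ is a serious restriction. It fails for $2$-form gauge fields and, contrary to a remark in \cite{FLS}, it does not follow from injectivity of $\delta$: for the rotations $\delta(\xi)(\phi)=\xi\times\phi$, the parameter $\xi=\phi$ acts trivially.

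We show first that both injectivity and off shell closure can be dropped. If the gauge transformations preserve the field equations and close modulo those equations, then they extend to an sh-Lie algebra, with all relations valid off shell. These two conditions are also necessary. Local data give a local algebra, and the algebra we construct is unique up to homotopy. It may have infinitely many ghosts for ghosts in a single degree.

One would like to keep the remaining feature of the theorem of \cite{FLS} and use only finitely many fields in each degree. Our principal result is that this is impossible. The transformations
\begin{equation}\label{ex}
\begin{aligned}
\delta u_1&=\xi_1u_1',\qquad \delta u_2=\xi_2u_2',\qquad \delta v=0,\\
\delta w_1&=\zeta_1'+\eta_1u_1'+\eta v+\chi u_1u_2v,\\
\delta w_2&=\zeta_2'+\eta_2u_2'+\eta v,
\end{aligned}
\end{equation}
with eight parameters $\xi_i,\zeta_i,\eta_i,\eta,\chi$, satisfy the BBvD hypothesis. Yet they come from no local sh-Lie algebra with finitely many parameters and finitely many ghosts for ghosts. It does not help to change $C$, to change the generating set, or to pass to a homotopy equivalent algebra with further fields. Even when infinitely many ghosts are allowed, one of the first four brackets must have unbounded differential order.

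Earlier work goes in two directions. For local field theories, the BRST differential is constructed by homological perturbation \cite{FH,H}, also without a Lagrangian \cite{KLS}; see \cite{HZ} for the translation into $L_\infty$ language. These constructions rest on regularity assumptions, and finite generation of the successive identities is likewise assumed \cite{BGMS}. Kiselev and van de Leur \cite{KvdL} instead pass to the quotient of the parameters by the kernel of $\hat\delta$.

For finitely many degrees of freedom, no regularity is needed. Laurent-Gengoux, Lavau and Strobl \cite{LLS} and Laurent-Gengoux and Louis \cite{LL} put a Lie $\infty$-algebroid structure on a resolution of a singular foliation, or of any Lie--Rinehart algebra. Field equations are incorporated in \cite{FK,KLGS,HL,P}. These results do not concern space-time locality. Together with Hilbert's syzygy theorem, they show that closed polynomial gauge algebras in space-time dimension $0$ always come from finite dimensional sh-Lie algebras. Example \eqref{ex} shows that the corresponding statement fails in every positive dimension.

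Our existence proof combines Tate's method of killing cycles \cite{T} (see \cite{PP} for differential algebras) with the obstruction arguments of \cite{FH,BFLS,LLS}. The new point there is to preserve locality with no finiteness or regularity assumption. The obstruction for \eqref{ex} is a relative of the isotropy $3$-class used in \cite{LLS} to exclude Lie algebroids of minimal rank.

Section 2 fixes the framework, and Section 3 provides the resolutions we need. Existence is proved in Section 4 and uniqueness in Section 5. In Section 6 we observe that finiteness does hold about a generic background. The theorem on \eqref{ex} is proved in Section 7, which depends only on Section 2.

\section{The framework}

Let $k$ be a field of characteristic $0$. For a graded vector space $V$, let $\Lambda^*V$ be the graded symmetric coalgebra over $k$, with coproduct $\Delta$ and product $m$. Write $f\wedge g=m\circ(f\otimes g)\circ\Delta$. A map $g:\Lambda^*V\to V$ determines the coderivation $\bar g=g\wedge\mathrm{id}$. As in \cite{FLS}, put $f\odot g=f\circ\bar g$. The graded commutator $[f,g]$ of $\odot$ is a Lie bracket.

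An sh-Lie structure on $\LL$ is given on the desuspension $V$, $V_n=\LL_{n+1}$, by a map $D:\Lambda^*V\to V$ of degree $1$ with $D(1)=0$ and $D\odot D=0$. The bracket $l_n$ corresponds to the restriction of $D$ to $\Lambda^nV$.

A map $F:\Lambda^*V\to V'$ of degree $0$ with $F(1)=0$ determines a coalgebra map $e^F$. It is a \emph{morphism} from $(V,D)$ to $(V',D')$ if its \emph{defect} $M=D'\circ e^F-F\odot D$ vanishes. Since $\overline{D'}e^F-e^F\bar D=M\wedge e^F$, the defect always satisfies
\begin{equation}\label{bianchi}
D'\circ(M\wedge e^F)+M\odot D=0 .
\end{equation}

We work in two settings at once. In the \emph{algebraic setting}, a space is any vector space and every multilinear map is \emph{admissible}. The data of \cite{FLS}, regarded as $k$-multilinear maps, belong here.

For the \emph{local setting}, fix a nonzero commutative $k$-algebra $\cA$ with commuting derivations $\partial_1,\dots,\partial_d$ and elements $x^j$ such that $\partial_ix^j=\delta_i^j$. The main example is the algebra of smooth functions on an open subset of $\mathbb R^d$. A space is now a direct sum $Y=\bigoplus_b\cA^{S_b}$ of direct products of copies of $\cA$. The summands are its \emph{blocks} and the copies of $\cA$ are its \emph{components}. A block is \emph{countable} if $S_b$ is finite or countable. A space has \emph{finite type} if it has finitely many components, and a graded space has finite type if it does so in each degree.

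\begin{definition}
A multilinear map is \emph{local}, or admissible in the local setting, if its restriction to any product of blocks takes values in a finite sum of blocks, and each component of that restriction is a finite sum of terms
$$a\,\partial_{I_1}y_1^{s_1}\cdots\partial_{I_p}y_p^{s_p},\qquad a\in\cA .$$
Here $y_i^{s}$ is a component of the $i$-th argument. The map has \emph{finite order} if $|I_1|+\dots+|I_p|$ is bounded over all terms, components and blocks.
\end{definition}

Local maps are closed under composition. Between spaces of finite type they are the usual multidifferential operators. Testing on monomials in $x$ shows that a local map determines its coefficients $a$. A map on $\Lambda^*V$ is admissible if its restriction to each $V_{n_1}\times\dots\times V_{n_p}$ is. Thus the number of derivatives may grow with the number of fields, as it does for higher spins.

We now place $\Xi$, $\Phi$ and a space $\cE$, in which the field equations take values, in degrees $-1$, $0$ and $1$ of $V$.

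\begin{definition}
A \emph{gauge system} consists of admissible maps
\begin{gather*}
E:\LP\to\cE,\qquad \delta:\Xi\otimes\LP\to\Phi,\qquad C:\Lambda^2\Xi\otimes\LP\to\Xi,\\
\mu:\Xi\otimes\cE\otimes\LP\to\cE,\qquad \nu:\Lambda^2\Xi\otimes\cE\otimes\LP\to\Phi,
\end{gather*}
such that $E(1)=0$ and
\begin{align}
E\odot\delta+\mu\odot E&=0\quad\text{on }\Xi\otimes\LP,\label{cov}\\
\delta\odot\delta+\delta\odot C+\nu\odot E&=0\quad\text{on }\Lambda^2\Xi\otimes\LP.\label{clo}
\end{align}
In the local setting we assume that $\Xi$, $\Phi$ and $\cE$ have at most countably many components.
\end{definition}

Equation \eqref{cov} says that the field equations $E=0$ are gauge covariant. Since $\hat\delta(\pi)=\delta\odot\pi$, equation \eqref{clo} reads
$$[\delta(\xi),\delta(\eta)]=\hat\delta\,C(\xi,\eta)+\nu(\xi,\eta)\odot E .$$
For $\cE=0$ this is the BBvD hypothesis. In general it is closure on shell, where ``zero on shell'' means a combination of the field equations, as in \cite{HZ}. (In \cite[\S7]{FLS} it means zero on the set of solutions.) Both \eqref{cov} and \eqref{clo} are components of $D\odot D=0$, so they hold in every sh-Lie algebra.

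Gauge transformations $\delta$ and $\tilde\delta$, with parameter spaces $\Xi$ and $\tilde\Xi$, are \emph{equivalent} if
$$\tilde\delta=\delta\odot A,\qquad \delta=\tilde\delta\odot B$$
for admissible maps $A:\tilde\Xi\otimes\LP\to\Xi$ and $B:\Xi\otimes\LP\to\tilde\Xi$. This is an arbitrary change of generating set; $A$ and $B$ need not be invertible.

\section{Some preliminary results}

Let $N$ be a space graded in degrees $\geq0$, and let $(\LN)_n$ be the part of $\LN$ of degree $n$. A \emph{family} of maps $\LN\to Y$ is an admissible map $X:W\otimes\LN\to Y$. The index space $W$ is a tensor product of one or more spaces, with countable blocks in the local setting. Degrees of families, and operations on them, refer to the individual maps $X_w=X(w,-)$. We shall also meet families indexed by graded symmetric powers. Linear equations for these are solved on tensor powers, and the solutions are then averaged.

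\begin{lemma}\label{tate}
There is an admissible sh-Lie structure $K$ on a space $N$ with $N_0=\Phi$, $N_1=\cE$ and $K|_{\LP}=E$, which has the following property.

{\rm(A)} Let $n\geq1$, and let $f$ be an admissible map, or a family of maps, from $(\LN)_n$ to any space $Y$. If $f\odot K=0$, then $f=h\odot K$ for an admissible map, or family, $h$ on $(\LN)_{n+1}$.

If $\cE=0$, then $N=\Phi$.
\end{lemma}

\begin{proof}
Suppose that $N_j$ and $K_j:(\LN)_{j-1}\to N_j$ are given for $j\le n$, with $K_1=E$. They determine $\bar K:(\LN)_{n-1}\to(\LN)_n$. It suffices to find $K_{n+1}:(\LN)_n\to N_{n+1}$ with $K_{n+1}\odot K=0$ through which every $f$ as in (A) factors. In the algebraic setting, take the projection onto the cokernel of $\bar K$.

In the local setting, assume inductively that $N_0,\dots,N_n$ have countably many blocks. List the finite multisets of blocks of total degree $n$ as $\mathbf b_1,\mathbf b_2,\dots$. Let $S_t$ be the set of local maps $z:(\LN)_n\to\cA$ with $z\odot K=0$ which vanish on $\mathbf b_1,\dots,\mathbf b_{t-1}$ but not on $\mathbf b_t$. Put $N_{n+1}=\bigoplus_t\cA^{S_t}$, and let the component of $K_{n+1}$ with index $z$ be $z$ itself. On $\mathbf b_t$ this map takes values in the first $t$ blocks, so it is local.

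Given $f$, fix blocks in the factors of $W$. Expand the components of $f$ as
$$f^s_w=\sum_j\sigma_j(w)f^{s,j},$$
where the $\sigma_j$ are the multilinear differential monomials in $w$. (For a single map, take only $\sigma=1$.) By uniqueness of coefficients, $f^{s,j}\odot K=0$. Hence each nonzero $f^{s,j}$ lies in some $S_t$. For $\theta\in N_{n+1}$ define
$$h^s_w(\theta)=\sum_{j:\,f^{s,j}\neq0}\sigma_j(w)\,\theta^{f^{s,j}} .$$
On the block $\cA^{S_t}$, only those $f^{s,j}$ which are nonzero on $\mathbf b_t$ contribute. Since $f$ is local, these involve finitely many blocks of $Y$, and finitely many $j$ for each $s$. So $h$ is local, and $h_w\circ K_{n+1}=f_w$.

If $\cE=0$, then inductively $(\LN)_n=0$ for $n\ge1$, and nothing is added.
\end{proof}

Given an admissible morphism $F$ from $(N,K)$ to $(V',D')$, define
\begin{equation}\label{d}
\sd x=D'\circ(x\wedge e^F)-(-1)^{|x|}x\odot K,\qquad x:\LN\to V' .
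\end{equation}
This is the linearization of the defect at $F$. Linearizing \eqref{bianchi} gives $\sd^2=0$.

\begin{lemma}\label{shell}
Assume {\rm(A)}. A closed family $x$ which vanishes on $\LP$ equals $\sd y$ for a family $y$ which vanishes on $(\LN)_0$ and $(\LN)_1$.
\end{lemma}

\begin{proof}
Suppose that $x$ vanishes in degrees $<n$, where $n\geq1$. So does the first term of \eqref{d}. Thus $\sd x=0$, evaluated in degree $n-1$, says that the restriction $x_n$ of $x$ to $(\LN)_n$ satisfies $x_n\odot K=0$. By (A) there is a family $h$, supported in degree $n+1$, such that $x-\sd h$ vanishes in degrees $\le n$. Iterate. The successive $h$ are supported in different degrees, so their sum $y$ is admissible.
\end{proof}

Now let $V$ be a graded space with $V_{\geq0}=N$, and let $D$ be any admissible map of degree $1$ extending $K$. Formula \eqref{d} still makes sense for the inclusion of $N$, and reads $\sd x=D\odot x-(-1)^{|x|}x\odot K$.

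\begin{lemma}\label{univ}
For each $r\geq1$ there are a space $\Gamma$ and a closed family $Z$ of degree $-r$ indexed by $\Gamma$ such that every closed family $X$ of degree $-r$ has the form $X_w=Z_{h(w)}$ with $h:W\to\Gamma$ admissible. If there is no nonzero closed map of degree $-r$, then $\Gamma=0$.
\end{lemma}

\begin{proof}
In the algebraic setting, let $\Gamma$ be the space of closed maps of degree $-r$ and let $Z$ be evaluation. In the local setting, let $\Gamma$ have one block $\cA^{\mathbb N}$ for each nonzero closed family $X'$ of degree $-r$ indexed by $\cA^{\mathbb N}$, and put $Z=X'$ on that block.

Given $X$, fix blocks in the factors of $W$. List as $\sigma_1,\sigma_2,\dots$ the multilinear differential monomials in which the first argument is undifferentiated. Then $\partial_I\sigma_j$ is the monomial with $\partial_I$ on the first argument, plus terms with fewer derivatives on that argument. Hence the $\partial_I\sigma_j$ form a basis of the $k$-span of all multilinear differential monomials.

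Write $X$ in this basis and replace $\partial_I\sigma_j(w)$ by $\partial_I\gamma^j$, where $\gamma\in\cA^{\mathbb N}$. This gives a local family $X'$ with $X'_{\sigma(w)}=X_w$. We have $\sd X'_{\sigma(w)}=0$ for all $w$, and the $\partial_I\sigma_j$ are independent, so $\sd X'=0$. On the chosen blocks let $h=\sigma$, with values in the block of $X'$, or $h=0$ if $X'=0$.
\end{proof}

\section{Every gauge algebra extends to an sh-Lie algebra}

For a graded space $V$ write $N=V_{\geq0}$ and $G=V_{<0}$. We call the elements of $G$ \emph{ghosts}. An sh-Lie structure $D$ on $V$ restricts to an sh-Lie structure $K$ on $N$.

\begin{definition}
An admissible sh-Lie algebra is \emph{complete} if $(N,K)$ has property {\rm(A)} and every closed family of maps $\LN\to V$ of negative degree is exact. In the local setting we also require the blocks of $G$ to be countable.
\end{definition}

Completeness means that all Noether identities and all reducibility relations, of all stages, are accounted for.

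\begin{theorem}\label{exist}
In either setting, every gauge system extends to a complete sh-Lie algebra $\LL$ with $\LL_0=\Xi$, $\LL_1=\Phi$ and $\LL_2=\cE$. That is, $E,\delta,C,\mu,\nu$ are restrictions of its structure map $D$. If $\cE=0$, then $\LL_n=0$ for $n\geq2$. If moreover $\hat\delta$ is injective, then $\LL=\Xi\oplus\Phi$ and $D=\delta+C$, as in \cite[Theorem 2]{FLS}.
\end{theorem}

\begin{proof}
Take $(N,K)$ from Lemma \ref{tate}. Say that a map on $\Lambda^*V$ has \emph{level} $b$ if it is supported on $(\Lambda^*G)_{-b}\otimes\LN$. For $b\geq 1$ we regard it as a family indexed by $(\Lambda^*G)_{-b}$.

Suppose that $f$ has level $a$, and that $g$ has level $b$, positive degree and values in $V_j$. If $j\geq0$, then $f\odot g$ has level $a+b$. If $j<0$, it has level $a+b+j$, where $b+j>0$, and it vanishes unless $a+j\geq0$. So its level is at least $b$, with equality only when $f$ receives no ghost other than the value of $g$. Its level also exceeds $a$ unless $b=0$.

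Let $D$ have degree $1$ and extend $K$. It follows that $[D,X]=\sd X$ modulo higher levels, for every $X$ of positive degree and level $b\ge1$. We use two consequences.
\begin{enumerate}
\item[(i)] If $D\odot D$ vanishes below level $b$, its part $R_b$ of level $b$ is a closed family of degree $2-b$. This follows from $[D,D\odot D]=0$.
\item[(ii)] Adding to $D$ a map $X$ of degree $1$ and level $b$ changes $D\odot D$ by $\sd X$ in level $b$, and does not change it in lower levels.
\end{enumerate}

Start with $V=\Xi\oplus N$ and $D=K+\delta+\mu$. The closed family $R_1$ takes values in $N$, and it vanishes on $\LP$ by \eqref{cov}. Lemma \ref{shell}, applied to the identity of $N$, gives $R_1=\sd y$. Subtract $y$ from $D$, and then add $C+\nu$. Now $R_2$ is closed, takes values in $N$, and vanishes on $\LP$ by \eqref{clo}. Remove it in the same way. Both corrections vanish on $(\LN)_0$ and $(\LN)_1$, so they leave $\delta,\mu,C,\nu$ unchanged.

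Suppose inductively that $V_{\geq-r}$ has been constructed, where $r\geq1$, and that $D\odot D$ vanishes in levels $\le r+1$. Take $\Gamma$ and $Z$ from Lemma \ref{univ}. Put $V_{-r-1}=\Gamma$, extend $D$ by zero, and add $Z$, viewed as a map of degree $1$ and level $r+1$. Since $\sd Z=0$, the square $D\odot D$ still vanishes in levels $\le r+1$.

By (i), $R_{r+2}$ is a closed family of degree $-r$. On such families $\sd$ involves only the levels $\le r$ of $D$, which have not changed. Hence $(R_{r+2})_w=Z_{h(w)}$ for an admissible map
$$h:(\Lambda^*G)_{-r-2}\to V_{-r-1}.$$
Regard $h(w)$ as a map on $\LN$ supported on the scalars. Then $\sd (h(w))=Z_{h(w)}$. By (ii), subtracting $h$ from $D$ makes $D\odot D$ vanish in level $r+2$.

Each level of $D$ is changed only finitely often, so the induction yields an admissible sh-Lie structure. It is complete, because a closed family of degree $-r$ has the form $Z_{h(w)}=\sd(h(w))$.

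If $\cE=0$, then $N=\Phi$, and the closed maps of degree $-1$ form the kernel of $\hat\delta$. If this kernel is zero, then $V_{-2}=0$, and inductively $V_{-r}=0$ for all $r\geq2$.
\end{proof}

\section{Uniqueness up to homotopy}

Let $\cP=k[t,dt]$ be the algebra of polynomial forms on the interval. For an sh-Lie algebra $V'$, give $V'\otimes\cP$ the $\cP$-linear extension of $D'$ plus the de Rham differential. A \emph{homotopy} between morphisms $F^0,F^1:V\to V'$ is an admissible morphism $V\to V'\otimes\cP$ which restricts to them at $t=0$ and $t=1$.

\begin{theorem}\label{unique}
Two complete sh-Lie algebras with the same $\Xi,\Phi,\cE,E$ and $\delta$ are homotopy equivalent, by admissible morphisms which restrict to the identity on $\LP$.
\end{theorem}

\begin{proof}
Call the algebras $V$ and $V'$. We first describe how to correct a map $F$, from $V$ to any sh-Lie algebra, whose defect $M$ vanishes on $\LP$.

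Suppose that $M$ vanishes on $(\LN)_j$ for $j<n$, where $n\ge1$. By \eqref{bianchi}, its restriction $M_n$ to $(\LN)_n$ satisfies $M_n\odot K=0$. So $M_n=h\odot K$, and adding $h$ to $F$ removes $M_n$. In this way $F$ becomes a morphism on $N$, and \eqref{d} is defined. Next suppose that $M$ vanishes below level $b\geq1$. By \eqref{bianchi}, its part of level $b$ is a closed family of degree $1-b$. Adding to $F$ a map $X$ of level $b$ changes this part by $\sd X$ and leaves lower levels unchanged. So we can continue whenever these families are exact.

To test exactness, fix $W$. Let $T$ be the complex of families indexed by $W$, and let $T_+$ consist of those which vanish on $\LP$. By Lemma \ref{shell}, the subcomplex $T_++\sd T_+$ is acyclic. Thus $T$ has the cohomology of the quotient $S$. This quotient consists of families on $\LP$, modulo those of the form $h\odot E$. Its differential $x\mapsto D'\circ(x\wedge e^F)$ depends on $F$ only through $F|_{\LP}$. If the target is $V'$ and $F$ is the identity on $\LP$, then $S$ is the same complex as for the inclusion $N'\subset V'$. Since $V'$ is complete, it has no cohomology in negative degrees.

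Now start from the linear map $F$ which is the identity on $\Xi,\Phi,\cE$ and zero elsewhere. Its defect vanishes on $\LP$ and on $\Xi\otimes\LP$, and the corrections in level $0$ preserve this. The obstruction in level $1$ is therefore exact by Lemma \ref{shell}. The later obstructions have negative degree. We obtain a morphism $V\to V'$, and likewise one in the other direction.

It remains to show that two morphisms $F^0,F^1$ between such algebras, both the identity on $\LP$, are homotopic. Let $\cP_0\subset\cP$ be the ideal of forms which restrict to zero at both endpoints. The defect of $(1-t)F^0+tF^1$ vanishes on $\LP$ and takes values in the ideal $V'\otimes\cP_0$. Apply the procedure above, and Lemma \ref{shell}, to maps with values in that ideal.

On $\LP$ our map does not depend on $t$. So the differential of the new quotient complex is that of $S$, acting on the factor $V'$, plus the de Rham differential. Integration gives a chain homotopy equivalence between $\cP_0$ and $k\,dt$, and the maps involved act admissibly on $V'\otimes\cP_0$. The cohomology in degree $j$ is therefore $H^{j-1}(S)$, which vanishes for $j\le0$. All obstructions have degree $1-b\le0$, so the homotopy exists.
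\end{proof}

\section{Generic backgrounds}

From now on we work in the local setting, with $d\geq1$ and no field equations. The algebra of Theorem \ref{exist} can be very large. About a generic background, the syzygy theorem allows us to replace it by a small one.

\begin{prop}\label{generic}
Let $\Xi$ and $\Phi$ have finite type. Let $\delta$ and $C$ be differential polynomials with constant coefficients which satisfy the BBvD hypothesis. There is a nonzero differential polynomial $P$ with the following property. If $\phi_0\in\Phi$ and $P(\phi_0)$ is invertible in $\cA$, then the expansion of $\delta$ about $\phi_0$ is equivalent to the gauge transformations of a local sh-Lie algebra $\LL$ of finite type, concentrated in degrees $1-d,\dots,1$.
\end{prop}

\begin{proof}
Let $\mathbb K$ be the field of rational functions of the fields and their derivatives, and let $\mathcal D=\mathbb K[\partial_1,\dots,\partial_d]$ be the ring of total differential operators. The columns of $\delta$ generate a right submodule $\mathcal F$ of a free $\mathcal D$-module of finite rank.

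Filter by order. Then $\operatorname{gr}\mathcal F$ is a graded submodule of a free module over a polynomial ring in $d$ variables over $\mathbb K$. By Hilbert's theorem it has a finite graded free resolution of length at most $d-1$. A graded free resolution of $\operatorname{gr}\mathcal F$ lifts to a free resolution of $\mathcal F$ \cite[\S7.6]{MR}, so we have an exact sequence
$$0\to\mathcal D^{n_d}\xrightarrow{Z_d}\cdots\xrightarrow{Z_2}\mathcal D^{n_1}\xrightarrow{Z_1}\mathcal F\to0 .$$
Here $Z_1=\delta A$ and $\delta=Z_1B$ for matrices $A,B$ over $\mathcal D$. The commutator of $Z_1\xi$ and $Z_1\eta$ is $\delta$ applied to $C(A\xi,A\eta)$ plus variations of $A$. So $Z_1$ again satisfies the BBvD hypothesis.

Run the induction of Theorem \ref{exist}, starting from $Z_1$, with multidifferential operators in the ghosts whose coefficients lie in $\mathbb K$. Inserting a $\Phi$-valued map now means differentiating the coefficients along it. At stage $r$ use $Z_{r+1}$ for $Z$, with $Z_{r+1}=0$ for $r\geq d$. The rewriting in Lemma \ref{univ} expresses a closed family through finitely many columns in $\ker Z_r=\operatorname{im}Z_{r+1}$, so the required map $h$ exists.

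The resulting $D$ has levels at most $d+1$, and hence finitely many coefficients. Let $P$ be a common denominator for $D$, $A$ and $B$. Taylor expansion about $\phi_0$ commutes with $\odot$ and gives the result.
\end{proof}

\section{A gauge algebra with no sh-Lie algebra of finite type}

Let a prime denote $\partial_1$. Take $\Phi=\cA^5$ with components $u_1,u_2,v,w_1,w_2$, take $\Xi=\cA^8$, and define $\delta$ by \eqref{ex}.

We check the BBvD hypothesis. The transformations with parameters $\xi_1$ and $\xi_2$ form two commuting Lie algebras of reparametrizations. The others shift $w$ by amounts independent of $w$, so they commute with each other. The mixed commutators are, up to sign, the variations of $(\delta w_1,\delta w_2)$ under the two reparametrizations, namely
$$\bigl(\eta_1(\xi_1u_1')'+\chi\xi_1u_1'u_2v,\ 0\bigr)
\qquad\text{and}\qquad
\bigl(\chi\xi_2u_1u_2'v,\ \eta_2(\xi_2u_2')'\bigr).$$
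These have the form \eqref{ex}, with nonzero parameters respectively
\begin{gather*}
\tilde\zeta_1=\eta_1\xi_1u_1',\qquad \tilde\eta_1=-\xi_1\eta_1'+\chi\xi_1u_2v;\\
\tilde\zeta_2=\eta_2\xi_2u_2',\qquad \tilde\eta_2=-\xi_2\eta_2'-\chi\xi_2u_1v,\qquad \tilde\eta=\chi\xi_2u_1u_2' .
\end{gather*}
Thus $\delta$ closes off shell, and Theorem \ref{exist} extends it to a local sh-Lie algebra. The next theorem applies to every such extension, complete or not.

\begin{theorem}\label{main}
Let $d\geq1$. Let $\LL$ be any local sh-Lie algebra with $\LL_1=\Phi$ and $D|_{\LP}=0$ whose gauge transformations are equivalent to \eqref{ex}.
\begin{enumerate}
\item[(a)] One of $l_1,\dots,l_4$ fails to have finite order, already on arguments and values in $\LL_{-1}\oplus\LL_0\oplus\LL_1$. In particular, $\LL_{-1}$ and $\LL_0$ do not both have finite type.
\item[(b)] If $\mathbb M$ is any local sh-Lie algebra with $\mathbb M_{-1}$ and $\mathbb M_0$ of finite type, then no local morphism $\mathbb M\to\LL$ is surjective on $H^0$. In particular, $\LL$ is not homotopy equivalent, by local morphisms, to an algebra of finite type.
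\end{enumerate}
\end{theorem}

The idea is as follows. The field dependent parameter
$$(\eta,\eta_1,\eta_2)=(u_1'u_2',\,-u_2'v,\,-u_1'v)$$
acts trivially, and it occurs in the Jacobiator of $\xi_1,\xi_2,\chi$. The two reparametrizations differentiate $u_1$ and $u_2$ separately, and so produce from it relations of arbitrarily high order. The following lemma will show that no choice of brackets avoids this.

For an sh-Lie algebra $(\mathfrak l,D)$, taken in the desuspended grading, the maps $\Lambda^*\mathfrak l\to\cA$ form a graded commutative algebra under convolution. The operator $Qf=(-1)^{|f|}f\odot D$ is an $\cA$-linear derivation of square zero. It commutes with the $\partial_i$, which act on the values of $f$.

\begin{lemma}\label{koszul}
Let $\mathfrak l$ be concentrated in negative degrees, and put $\cR=\Hom_k(\Lambda^*\mathfrak l,\cA)$. Let $\xi_1,\xi_2,\chi\in\cR^1$, with $Q\xi_i=\xi_i\xi_i'$. Suppose that $(\xi_1,\xi_2,\chi)$ takes the values $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ on elements $e_1,e_2,e_3$ of $\mathfrak l_{-1}$. Extend $Q$ to polynomials in the variables $\partial_Iu_i$ by $Q\partial_Iu_i=\partial_I(\xi_iu_i')$. Then no finite sum
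$$\omega=\sum_{I,J}\omega_{IJ}\,\partial_Iu_1'\,\partial_Ju_2',\qquad\omega_{IJ}\in\cR^2,$$
satisfies
\begin{equation}\label{key}
Q\omega=\chi\,\xi_1\xi_2\,u_1'u_2' .
\end{equation}
\end{lemma}

\begin{proof}
The extension of $Q$ has square zero because $Q\xi_i=\xi_i\xi_i'$. Identify $\partial_Iu_1'\,\partial_Ju_2'$ with the monomial $p^Iq^J$ in variables $p_1,\dots,p_d,q_1,\dots,q_d$, and call $|I|+|J|$ its weight. Then $Q$ acts on $\cR[p,q]$ and raises weight by at most one. The part which raises weight is multiplication by
$$\lambda=p_1\xi_1+q_1\xi_2 .$$

Insertion of $e_1,e_2,e_3$ gives anticommuting odd derivations of $\cR$ which are dual to $\xi_1,\xi_2,\chi$. Hence $\chi\xi_1\xi_2\neq0$. Moreover $\cR=\Lambda[\xi_1,\xi_2]\otimes_k\mathcal B$, where $\mathcal B$ is the common kernel of the first two derivations and $\mathcal B^0=\cA$. So $(\cR[p,q],\lambda)$ is the Koszul complex of the regular sequence $p_1,q_1$, tensored with $\mathcal B$. That complex has cohomology only in the top exterior power. Therefore an element of $\cR^2[p,q]$ of weight $n$ which is killed by $\lambda$ has the form
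\begin{equation}\label{top}
\lambda\beta+\xi_1\xi_2\sum_{|I|+|J|=n}a_{IJ}\,p^Iq^J,\qquad a_{IJ}\in\cA,
\end{equation}
with $\beta\in\cR^1[p,q]$ of weight $n-1$.

Suppose that \eqref{key} has a finite solution. It is nonzero, and we may choose one whose highest weight $n\geq0$ is as small as possible. The right side of \eqref{key} has weight $0$, so the part of $\omega$ of weight $n$ is killed by $\lambda$ and has the form \eqref{top}. But \eqref{top} is also the part of highest weight of
$$Q\beta+\sum_{|I|+|J|=n} a_{IJ}\,Q(\partial_Iu_1)\,Q(\partial_Ju_2),$$
which is a $Q$-closed element of $\cR^2[p,q]$. Subtracting it from $\omega$ gives a solution with no terms of weight $\ge n$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $D|_{\LP}=0$, the space $V_{\le0}$ is a subalgebra. Let $\cC$ be the algebra of local maps $\Lambda^*V_{\le0}\to\cA$, with its differential $Q$. Its elements are formal sums, with coefficients in $\cA$, of monomials in the jets of fields and ghosts. Each multiset of blocks contributes finitely many monomials, and $Q$ acts term by term.

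Write the gauge transformations of $\LL$ as $\tilde\delta=\delta\odot A$, and let $\delta=\tilde\delta\odot B$. The eight components of $A$ are elements of $\cC^1$. Denote them by $\xi_i,\zeta_i,\eta_i,\eta,\chi$. Then $Qu_i$, $Qv$ and $Qw_i$ are given by the right sides of \eqref{ex}. From $0=Q^2u_i=(Q\xi_i-\xi_i\xi_i')u_i'$ we get $Q\xi_i=\xi_i\xi_i'$.

\smallskip
\emph{Step 1: consequences of $Q^2w_i=0$.}
Let $\cI_i$ be the ideal of sums in which every monomial contains some $\partial_Iu_i'$. It is stable under $Q$ and under the $\partial_j$. Consider the Euler operator of $v$ at $v=0$,
$$\mathsf Ef=\sum_J(-1)^{|J|}\partial_J\Bigl(\frac{\partial f}{\partial(\partial_Jv)}\Bigr)\Big|_{v=0}.$$
It kills total derivatives, preserves $\cI_i$, and satisfies $\mathsf E(fv)=f|_{v=0}$. Since $Qv=0$, the differential $Q$ descends to $v=0$. From now on we set $v=0$ in all elements of $\cC$, after applying $\mathsf E$ where it occurs. Applying $\mathsf E$ to $Qw_i$ and to $Q^2w_i=0$ gives
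\begin{align}
\eta-\mathsf E(Qw_2)&\in\cI_2,&\eta+\chi u_1u_2-\mathsf E(Qw_1)&\in\cI_1,\label{one}\\
Q\eta&\in\cI_2,& Q(\eta+\chi u_1u_2)&\in\cI_1.\label{two}
\end{align}
Delete from $\eta$ all monomials which lie in $\cI_1\cap\cI_2$. This preserves \eqref{one} and \eqref{two}, which are the only properties of $\eta$ that we shall use.

\smallskip
\emph{Step 2: equation \eqref{key}.}
Put $\Omega=Q\eta-\chi u_1Qu_2$. By \eqref{two}, and since $Qu_i\in\cI_i$,
\begin{equation}\label{three}
\Omega\in\cI_2,\qquad \Omega+(Q\chi)u_1u_2\in\cI_1 .
\end{equation}
Also
\begin{equation}\label{four}
Q\Omega=\chi\,Qu_1\,Qu_2-(Q\chi)u_1Qu_2 .
\end{equation}
Let $\cJ^n$ be the $Q$-stable ideal of sums whose monomials contain at least $n$ jets of $u_1,u_2$. In \eqref{three}, consider the monomials whose only such factors are the undifferentiated $u_1u_2$. They do not occur in $\cI_1$ or $\cI_2$, so $Q\chi\in\cJ^1$. Hence $\Omega$ lies in both $\cI_2$ and $\cI_1+\cJ^3$, which gives
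$$\Omega\equiv\omega:=\sum_{I,J}\omega_{IJ}\,\partial_Iu_1'\,\partial_Ju_2'\pmod{\cJ^3},$$
with coefficients $\omega_{IJ}\in\cC^2$ independent of $u_1,u_2$. By \eqref{four}, equation \eqref{key} holds modulo $\cJ^3$.

Now let
$$\mathfrak l=V_{\le-2}\oplus\ker(D:V_{-1}\to\Phi).$$
This is a subalgebra, since $l_1^2=0$ and $l_1$ is a derivation of $l_2$. Restriction is a map of differential algebras from $\cC/\cJ^1$ to $\cR=\Hom_k(\Lambda^*\mathfrak l,\cA)$, and it commutes with the $\partial_j$. Apply it to all coefficients. Over $\cR$ we then have $Q\xi_i=\xi_i\xi_i'$, $Q\chi=0$ and \eqref{key}. The sum $\omega$ may be infinite, but only finitely many $\omega_{IJ}$ are nonzero on ghosts from any given finite set of blocks.

\smallskip
\emph{Step 3: the elements $e_1,e_2,e_3$.}
Let $\pi:\LP\to\Xi$ be local, with $\hat\delta\pi=0$. Its components satisfy $\pi^{\xi_i}u_i'=0$, so $\pi^{\xi_i}=0$. Applying $\mathsf E$ to the $w$-components of $\hat\delta\pi$ gives, at $v=0$,
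$$\pi^\eta\in\cI_2,\qquad \pi^\eta+\pi^\chi u_1u_2\in\cI_1 .$$
The coefficient of $u_1u_2$ shows that $\pi^\chi(1)=0$.

Let $\epsilon_1,\epsilon_2,\epsilon_3\in\Xi$ have $\xi_1$-, $\xi_2$- and $\chi$-component, respectively, equal to $1$, and all other components $0$. Put $e_a=B(\epsilon_a)(1)$. Then $D(e_a)=\delta(\epsilon_a)(1)=0$, so $e_a\in\mathfrak l_{-1}$. The parameter $\pi=A\odot B(\epsilon_a)-\epsilon_a$ is killed by $\hat\delta$, and $\pi(1)=A(e_a)(1)-\epsilon_a$. By the preceding paragraph, $(\xi_1,\xi_2,\chi)$ takes on $e_1,e_2,e_3$ the values required in Lemma \ref{koszul}. Consequently infinitely many $\omega_{IJ}$ are nonzero in $\cR$.

\smallskip
\emph{Step 4: proof of {\rm(a)}.}
The $\omega_{IJ}\in\cR^2$ are read off from the values of $\Omega$ on two fields and on ghosts in $\mathfrak l$ of total degree $-2$. The term $\chi u_1Qu_2$ contributes only one derivative of the fields. The term $Q\eta$ involves brackets $l_n$ with $n\le4$, in the degrees stated in (a). It also involves the monomials of $\eta$ with at most two field factors. Three field factors do not occur, because $l_1$ vanishes on $\mathfrak l_{-1}$.

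By \eqref{one}, such a monomial of $\eta$ occurs in $\mathsf E(Qw_2)$ if it is not in $\cI_2$. If it is in $\cI_2$, then it is not in $\cI_1$ and does not occur in $\chi u_1u_2$, so it occurs in $\mathsf E(Qw_1)$. In either case it comes from $\tilde\delta$ on at most three fields, hence again from $l_1,\dots,l_4$. If these brackets had finite order, $|I|+|J|$ would be bounded on the nonzero $\omega_{IJ}$. This contradicts Step 3.

\smallskip
\emph{Step 5: proof of {\rm(b)}.}
Let $F:\mathbb M\to\LL$ be a local morphism, and define $\mathfrak m$ from $\mathbb M$ as $\mathfrak l$ was defined from $\LL$. Then $F$ restricts to a morphism $\mathfrak m\to\mathfrak l$. Pull back the coefficients in \eqref{key} to $\Hom_k(\Lambda^*\mathfrak m,\cA)$. Since $\mathbb M_{-1}$ and $\mathbb M_0$ have finite type, the values of $F$ on $\mathfrak m_{-1}$, $\mathfrak m_{-2}$ and $\Lambda^2\mathfrak m_{-1}$ lie in finitely many blocks. So the pull-back of $\omega$ is a finite sum.

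The equations $Q\xi_i=\xi_i\xi_i'$ and $Q\chi=0$ show that $\xi_1,\xi_2,\chi$ vanish on $D(V_{-2})$. They are therefore functions on $H^0(\LL)$. If $F$ were surjective on $H^0$, the classes of $e_1,e_2,e_3$ would lift to $\mathfrak m_{-1}$. Lemma \ref{koszul}, applied to $\mathfrak m$, would then give a contradiction.
\end{proof}

\noindent{\bf Remark:} Theorem \ref{main} says more than that the relations among the generators are infinitely generated. If $\xi_1$ and $\xi_2$ are omitted from \eqref{ex}, the local relations stay the same, but the transformations commute and $\Xi\oplus\Phi$ is an sh-Lie algebra with $C=0$. The obstruction comes from the brackets, and Proposition \ref{generic} confines it to special backgrounds.

We have not realized \eqref{ex} as the full gauge algebra of a Lagrangian. Whether the same failure can occur for a Lagrangian with a finite complete set of gauge symmetries is not decided here.

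\end{document}
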